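\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Open{\mathcal O}
\newcommand\Val{\mathbf V}
\newcommand\Min{\mathbf M}
\newcommand\nat{\mathbb N}
\newcommand\dc{\mathord{\downarrow}}
\newcommand\upc{\mathord{\uparrow}}
\newcommand\diff{\smallsetminus}
\newcommand\cl{\operatorname{cl}}

\title{Probabilistic Powerdomains beyond Quasi-Continuous Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goubault-Larrecq proved that the Scott and weak topologies on the probabilistic powerdomain $\Val X$ agree when $X$ is a quasi-continuous domain, and asked exactly which spaces have that property. We answer the question for sober dcpos with an analytic countable basis $D$. These include all countable sober dcpos and all countably based quasi-continuous domains. The two topologies agree if and only if the traces on $D$ of the Scott-open sets form a $G_\delta$ subset of $2^D$, if and only if the lattice of open sets satisfies a countable distributive law. Sobriety need not be assumed for complete lattices, or if one restricts to minimal valuations. It follows that the topologies agree for many dcpos that are not quasi-continuous, and that they differ for a countable sober complete lattice.
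\end{abstract}

\section{Introduction}
\label{sec:intro}

The probabilistic powerdomain $\Val X$ of Jones and Plotkin \cite{JP} consists of the continuous valuations on $X$. It has two natural topologies: the Scott topology of the stochastic ordering, and the weak topology. Kirch showed that they agree when $X$ is a continuous dcpo \cite[Satz~8.6]{Kirch}, and Alvarez-Manilla, Jung and Keimel asked about stably compact spaces \cite{AMJK}. Goubault-Larrecq proved that if $X$ is a quasi-continuous domain, then $\Val X$ is quasi-continuous and the two topologies agree \cite[Theorem~5.1]{GL}. He also separated them on the one-point compactification of $\nat$, suggested that agreement is exceptional, and left its exact characterization open.

The first conclusion of his theorem extends to no other dcpo, by a converse due to Lyu and Kou \cite{LK}. We show that the second does extend, and we determine how far among the dcpos with an \emph{analytic basis} (Definition~\ref{def:basis}). For countable dcpos, our main result, Theorem~\ref{thm:main}, reads as follows.
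\begin{quote}
\emph{Let $X$ be a countable sober dcpo. The Scott and weak topologies agree on $\Val X$ if and only if the set of Scott-open subsets of $X$ is a $G_\delta$ subset of $2^X$.}
\end{quote}
The theorem also gives an equivalent condition that mentions no basis and is a weak form of local compactness. It contains the countably based case of the agreement result of \cite{GL}, with a different proof. It does not settle the question for arbitrary spaces. In particular, for quasi-continuous domains that are not countably based one still needs \cite{GL}.

The closest recent work concerns products. Miao, Xi, Li and Zhao \cite{MXLZ}, Lawson and Xu \cite{LX}, and Xu \cite{Xu} give countability conditions under which Scott topologies commute with finite products. Ji and Xu \cite{JX} extend these to spaces of probability laws, and show that the minimal subprobability valuations on a countable dcpo are the discrete ones. From \cite{Xu,JX} we borrow the idea of building an open set from increasing finite sets, by visiting each of countably many tests infinitely often. Our tests are compact families of lower sets rather than single directed sets, and we pass them by a random construction. The use of a minimax argument goes back to \cite[Lemma~4.1]{GL}. The proof of necessity rests on Hurewicz's dichotomy and on a monotonization device from his analysis of the Menger property \cite{Hur}. The statement has a classical analogue in Preiss's theorem that a co-analytic metrizable space is a Prokhorov space only if it is Polish \cite{Preiss}.

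After the preliminaries of Section~\ref{sec:prelim}, we introduce analytic bases in Section~\ref{sec:bases}, relate sobriety to minimal valuations in Section~\ref{sec:minimal}, and give the random construction in Section~\ref{sec:random}. The main theorem is in Section~\ref{sec:main}. Section~\ref{sec:prob} treats probability valuations and complete lattices. Section~\ref{sec:examples} gives examples, and shows that neither sobriety nor analyticity can be dropped.

\section{Preliminaries}
\label{sec:prelim}

Our reference for domain theory is \cite{GHKLMS}. Every dcpo $X$ has its Scott topology $\Open X$. We write $\upc A$ and $\dc A$ for the upward and downward closures of $A$. The set $\dc F$ is closed for every finite $F$. A dcpo is \emph{sober} if each irreducible closed set has a largest element. It is \emph{quasi-continuous} if each point has a base of neighborhoods of the form $\upc F$ with $F$ finite.

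A \emph{continuous valuation} is a Scott-continuous map $\nu\colon\Open X\to[0,\infty]$ such that $\nu(\emptyset)=0$ and $\nu(U)+\nu(V)=\nu(U\cup V)+\nu(U\cap V)$. Ordered pointwise, these maps form a dcpo $\Val X$, in which directed suprema are pointwise. The conditions $\nu(X)\le1$ and $\nu(X)=1$ define sub-dcpos $\Val_{\le1}X$ and $\Val_1X$. The \emph{weak topology} on any set of valuations is generated by the sets $[U>r]=\{\nu\mid\nu(U)>r\}$. On a sub-dcpo of $\Val X$, every weakly open set is Scott-open.

A \emph{simple valuation} is a finite sum $\sum_i a_i\delta_{x_i}$ of Dirac masses with coefficients in $[0,\infty)$. It is \emph{carried by} $A$ if the $x_i$ can be taken in $A$. Throughout, $\ast$ stands for nothing or for ``$\le1$''. The dcpo $\Min_\ast X$ of \emph{minimal valuations} \cite{JLMZ,GJ} is the least subset of $\Val_\ast X$ that contains its simple valuations and is closed under directed suprema.

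For a countable set $D$, we identify the powerset of $D$ with the compact metrizable space $2^D$. The Polish space $D^\nat$ is the product of discrete copies of $D$. We use the following facts from \cite{Kechris}.
\begin{enumerate}[label=(F\arabic*)]
\item Analytic sets have the Baire property and are measurable for every Borel probability measure. An analytic relation has a selection, defined on its domain, that is measurable for every such measure (21.6, 21.10, 18.1).
\item Let $Y,Y'$ be Polish, let $\mu$ be a Borel probability measure on $Y$, and let $T\subseteq Y\times Y'$ be analytic. If the projection of $T$ to $Y$ has positive measure, then so does the projection of some compact subset of $T$ (capacitability, 30.13).
\item If a co-analytic subset $A$ of a Polish space is not $G_\delta$, then there is a Cantor set $\mathcal Z$ in that space such that $\mathcal Z\cap A$ is countable and dense in $\mathcal Z$ (Hurewicz, 21.18).
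\end{enumerate}
We also need a standard form of the minimax theorem.

\begin{lemma}
\label{lem:minimax}
Let ${(g_i)}_{i\in I}$ be continuous real functions on a non-empty compact metrizable space $K$, and let $r\in\mathbb R$. Suppose that for every Borel probability measure $\mu$ on $K$ there is an $i$ with $\int g_i\,d\mu<r$. Then some finite convex combination of the $g_i$ is less than $r$ everywhere.
\end{lemma}
\begin{proof}
Otherwise the convex hull of the $g_i$ misses the open convex set $\{g\in C(K)\mid g<r\}$. A non-zero functional that separates the two, and is bounded above on the latter, is positive. After normalization it is a probability measure $\mu$ with $\int g_i\,d\mu\ge r$ for all $i$.
\end{proof}

\section{Analytic bases}
\label{sec:bases}

By a \emph{chain} we mean a non-decreasing sequence $c={(c_n)}_{n\in\nat}$.

\begin{definition}
\label{def:basis}
A countable subset $D$ of a dcpo $X$ is a \emph{basis} if, for every directed $E\subseteq X$, there is a chain in $D\cap\dc E$ with the same supremum as $E$. The basis is \emph{analytic} if
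\[
P_D=\{(d,c)\in D\times D^\nat\mid c\text{ is a chain and }d\le\sup c\}
\]
is an analytic subset of $D\times D^\nat$.
\end{definition}

\begin{lemma}
\label{lem:classes}
A countable dcpo is an analytic basis of itself. Every quasi-continuous dcpo with a second-countable Scott topology has an analytic basis.
\end{lemma}
\begin{proof}
A countable directed set has a cofinal chain. Moreover, $d\le\sup c$ holds if and only if every upper bound of $c$ is above $d$, which is a Borel condition when $X$ is countable.

In the second case, there is a countable family $\mathcal F$ of finite sets such that every point has a neighborhood base of sets $\upc F$ with $F\in\mathcal F$. Put $D=\bigcup\mathcal F$. Let $E$ be directed with supremum $x$, and choose $F_n\in\mathcal F$ so that the sets $\upc F_n$ form a decreasing neighborhood base of $x$. Each $F_n\cap\dc E$ is finite and non-empty, and each element of $F_{n+1}\cap\dc E$ is above an element of $F_n\cap\dc E$. K\"onig's lemma gives a chain with $c_n\in F_n\cap\dc E$. Its supremum is below $x$ and lies in every neighborhood of $x$, so it is $x$. Finally, $d\le\sup c$ holds if and only if $c$ meets each member of a fixed countable base that contains $d$. This is again a Borel condition.
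\end{proof}

From now until the end of Section~\ref{sec:prob}, $X$ is a non-empty dcpo with an analytic basis $D$. We write $D$ as the union of finite sets $D_0\subseteq D_1\subseteq\cdots$. We let $\Open D=\{U\cap D\mid U\in\Open X\}$ be the subspace topology, regarded as a subset of $2^D$. Open sets, closed sets and the closure $\cl L$ of a subset $L$ of $D$ refer to that topology. Since every point is the supremum of a chain in $D$, we have $U=\upc(U\cap D)$ for all $U\in\Open X$.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}[label=(\arabic*)]
\item A set $A\subseteq D$ is in $\Open D$ if and only if, for every $(d,c)\in P_D$ with $d\in A$, some $c_n$ is in $A$. In particular, $\Open D$ is co-analytic.
\item If $\mathcal K\subseteq\Open D$ is non-empty and compact in $2^D$, then $\bigcap\mathcal K\in\Open D$.
\item Let $\nu\in\Val_{\le1}X$, and put $\nu^*(F)=\inf\{\nu(V)\mid F\subseteq V\in\Open X\}$. Then $\nu(U)=\sup_n\nu^*(U\cap D_n)$ for every $U\in\Open X$.
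\end{enumerate}
\end{lemma}
\begin{proof}
(1) The condition is clearly necessary. If it holds, constant chains show that $A=D\cap\upc A$, and the definition of a basis shows that $\upc A$ is Scott-open.

(2) Let $(d,c)\in P_D$ with $d\in\bigcap\mathcal K$. The sets $\{A\in\mathcal K\mid c_n\in A\}$ form an increasing open cover of $\mathcal K$. One of them is therefore all of $\mathcal K$.

(3) Put $F_n=U\cap D_n$. Choose open sets $V_n\supseteq F_n$ with $\nu(V_n)<\nu^*(F_n)+\epsilon2^{-n-1}$, and let $V'_n=V_0\cup\dots\cup V_n$. Since $V'_n\cap V_{n+1}\supseteq F_n$, modularity gives
\[
\nu(V'_{n+1})\le\nu(V'_n)+\nu(V_{n+1})-\nu^*(F_n).
\]
By induction, $\nu(V'_n)\le\nu^*(F_n)+\epsilon$. The sets $V'_n$ increase and cover $U$, so $\nu(U)\le\sup_n\nu^*(F_n)+\epsilon$. The reverse inequality is clear.
\end{proof}

Item~(3) says that $\nu$ is point-continuous in the sense of Heckmann \cite{Heckmann}. The next lemma puts the $G_\delta$ condition in the form we shall use.

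\begin{lemma}
\label{lem:tests}
Suppose that $\Open D$ is $G_\delta$ in $2^D$. There is a countable family of pairs $(F,\mathcal B)$, called \emph{tests}, in which $F\subseteq D$ is finite and $\mathcal B\subseteq2^D$ is compact, such that:
\begin{enumerate}[label=(\alph*)]
\item for every test $(F,\mathcal B)$ and every $L\in\mathcal B$, $\cl L$ meets $F$;
\item for every lower subset $L$ of $D$ that is not closed, there is a test $(F,\mathcal B)$ with $L\in\mathcal B$ and $F\cap L=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Open D=\bigcap_n\mathcal H_n$, with each $\mathcal H_n$ open in $2^D$. A \emph{window} is a pair $(k,F)$ in which $F$ is an upper subset of the poset $D_k$. An \emph{$n$-extension} of $(k,F)$ is a window $(k',F')$ such that $k'>k$, $F'\cap D_k=F$, and every $A\subseteq D$ with $A\cap D_{k'}=F'$ lies in $\mathcal H_n$. Let $\mathcal B(k,F,n)$ consist of the sets $L\subseteq D$ that meet $F'$ for every $n$-extension $(k',F')$ of $(k,F)$. This is a closed subset of $2^D$. The tests are the pairs $(F,\mathcal B(k,F,n))$.

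(a) Suppose that $\cl L$ misses $F$. Then $A=D\diff(\cl L\cup\dc(D_k\diff F))$ is open, and $A\cap D_k=F$. Since $A\in\mathcal H_n$, the window $(k',A\cap D_{k'})$ is an $n$-extension of $(k,F)$ for large $k'$. As $L$ misses $A$, it is not in $\mathcal B(k,F,n)$.

(b) Take $y\in\cl L\diff L$ and $k_0$ with $y\in D_{k_0}$. The set $F_0=D_{k_0}\cap\upc y$ misses $L$. If (b) fails for $L$, we can choose successively, for each $n$, an $n$-extension $(k_{n+1},F_{n+1})$ of $(k_n,F_n)$ with $F_{n+1}\cap L=\emptyset$. Then $\bigcup_nF_n$ lies in every $\mathcal H_n$, so it is open. It contains $y$ and misses $L$, a contradiction.
\end{proof}

\section{Minimal valuations}
\label{sec:minimal}

\begin{lemma}
\label{lem:dense}
Let $\mathcal U$ be Scott-open in $\Min_\ast X$. Every $\nu\in\mathcal U$ is above a simple valuation that is carried by $D$ and belongs to $\mathcal U$.
\end{lemma}
\begin{proof}
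The valuations $\nu$ that have this property for all $\mathcal U\ni\nu$ are closed under directed suprema. They include the simple valuations: approximate each atom by a chain in $D$.
\end{proof}

\begin{proposition}
\label{prop:sober}
If $X$ is sober and $\Open D$ is $G_\delta$ in $2^D$, then $\Val_\ast X=\Min_\ast X$.
\end{proposition}
\begin{proof}
Every continuous valuation is a directed supremum of bounded ones \cite[Theorem~4.2]{Heckmann}. By scaling, it suffices to show that each $\nu\in\Val_1X$ is in $\Min_{\le1}X$.

We first represent $\nu$ by a random closed set, in the manner of Choquet. Let $Y\subseteq2^{\Open X}$ be the compact space of prime filters of the lattice $\Open X$. The sets $\widehat U=\{p\in Y\mid U\in p\}$ generate its algebra of clopen sets. By the Smiley--Horn--Tarski theorem (see \cite[Section~IV-9]{GHKLMS}), $\widehat U\mapsto\nu(U)$ extends to a finitely additive measure on that algebra, and hence to a Radon probability measure $\pi$ on $Y$. Put
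\[
L(p)=D\diff\bigcup\{U\in\Open X\mid U\notin p\}.
\]
This is a closed subset of $D$. For finite $F\subseteq D$, primality gives
\[
\{p\mid L(p)\cap F\ne\emptyset\}=\bigcap\{\widehat U\mid F\subseteq U\in\Open X\}.
\]
The right-hand side is a filtered intersection of compact sets, so it has measure $\nu^*(F)$. Thus $p\mapsto L(p)$ is Borel. By Lemma~\ref{lem:basic}(3), the image $\mu$ of $\pi$ on $2^D$ satisfies
\begin{equation}
\label{eq:hit}
\mu\{L\mid L\cap U\ne\emptyset\}=\nu(U)\qquad(U\in\Open X).
\end{equation}
The closed subsets of $D$ form a Borel set, so $\mu$-almost every $L$ is closed, and it is non-empty by (\ref{eq:hit}). Modularity and (\ref{eq:hit}) also show that, for fixed $A,B\in\Open D$, almost every $L$ that meets both $A$ and $B$ meets $A\cap B$.

We claim that almost every $L$ is irreducible. For $a,b\in D$, consider the Borel set of triples $(L,A,B)$ such that
\[
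A,B\in\Open D,\qquad a\in A\cap L,\qquad b\in B\cap L,\qquad A\cap B\cap L=\emptyset.
\]
If the claim fails, then for some $a,b$ the projection of this set to the first coordinate has positive measure. By (F2), the same holds for a compact subset $T$. Let $A^*$ be the intersection of the second components of the triples in $T$, and $B^*$ that of the third components. Both are open by Lemma~\ref{lem:basic}(2). Every $L$ in the projection of $T$ meets $A^*$ and $B^*$ but misses $A^*\cap B^*$. This contradicts the previous paragraph.

By sobriety, almost every $L$ has the form $D\cap\dc x$. It therefore contains a chain $c$ such that $(d,c)\in P_D$ for all $d\in L$. This relation between $L$ and $c$ is analytic, so (F1) gives a measurable choice $L\mapsto c(L)$. An open set meets $L$ if and only if it meets $c(L)$. By (\ref{eq:hit}), $\nu$ is the supremum of the increasing sequence
\[
\nu_n=\sum_{d\in D}\mu\{L\mid c(L)_n=d\}\,\delta_d.
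\]
Each $\nu_n$ is the directed supremum of its finite partial sums, so $\nu$ is minimal.
\end{proof}

\section{Random upper sets}
\label{sec:random}

For a non-empty compact set $K\subseteq D^\nat$, let $K_n=\{c_n\mid c\in K\}$. This is a finite set.

\begin{definition}
A family $\mathcal G$ of finite subsets of $D$ is \emph{inaccessible} if the following holds. For every $G\in\mathcal G$, every $y\in G$, and every non-empty compact set $K$ of chains in $D$ whose suprema are all above $y$, there is an $n$ with $G\cup K_n\in\mathcal G$.
\end{definition}

A Scott closure may take transfinitely many steps to compute. The next lemma shows that an inaccessible family can follow all those steps, at the cost of a set of small measure.

\begin{lemma}
\label{lem:lift}
Let $\mathcal G$ be inaccessible, let $G\in\mathcal G$, let $\mu$ be a Borel probability measure on $2^D$, and let $\epsilon>0$. There is a $G'\supseteq G$ in $\mathcal G$ such that, outside a Borel set of measure less than $\epsilon$, every $L$ whose closure meets $G$ itself meets $G'$.
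\end{lemma}
\begin{proof}
For $z\in D$, call a Borel set $E\subseteq2^D$ \emph{$z$-reachable} if, for every $H\in\mathcal G$ containing $z$ and every $\eta>0$, there is an $H'\supseteq H$ in $\mathcal G$ with
\[
\mu\{L\in E\mid L\cap H'=\emptyset\}<\eta.
\]
By enlarging $H$ several times, we see that finite unions of $z$-reachable sets are $z$-reachable. Hence so are countable unions. The set $\{L\mid z\in L\}$ is $z$-reachable. We may therefore choose a $z$-reachable set $E_z$ of maximal measure that contains it. Put $C(L)=\{z\mid L\in E_z\}$, so that $L\subseteq C(L)$.

We claim that $C(L)$ is closed for almost every $L$. Otherwise, by Lemma~\ref{lem:basic}(1), there is a $z$ for which the analytic set
\[
\{(L,c)\mid L\notin E_z,\ (z,c)\in P_D,\ L\in E_{c_n}\text{ for all }n\}
\]
has a first projection of positive measure. By (F2), it has a compact subset whose first projection $E$ has positive measure. Let $K$ be the second projection of that subset. Given $H\in\mathcal G$ with $z\in H$, choose $n$ with $H\cup K_n\in\mathcal G$. We have $E\subseteq\bigcup_{g\in K_n}E_g$. Enlarging $H\cup K_n$ once for each $g\in K_n$, we obtain a member of $\mathcal G$ that meets all $L\in E$ outside a set of arbitrarily small measure. So $E$ is $z$-reachable. It is disjoint from $E_z$, which contradicts maximality.

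Thus $\cl L\subseteq C(L)$ almost everywhere. In particular, almost every $L$ whose closure meets $G$ lies in $\bigcup_{z\in G}E_z$. It remains to enlarge $G$ once for each $z\in G$.
\end{proof}

We do not claim that the random set $\upc R$ below is open. It is only open on average, which is all that valuations require.

\begin{proposition}
\label{prop:random}
Suppose that $\Open D$ is $G_\delta$ in $2^D$. Let $\mathcal G$ be inaccessible and let $G_0\in\mathcal G$. There are random sets $G_0=R_0\subseteq R_1\subseteq\cdots$, each taking finitely many values, all in $\mathcal G$, such that, with $R=\bigcup_nR_n$, the map
\[
\varphi\colon X\to[0,1],\qquad\varphi(x)=\Pr(x\in\upc R),
\]
is Scott-continuous.
\end{proposition}
\begin{proof}
List the tests of Lemma~\ref{lem:tests} so that each occurs infinitely often. We use independent, finitely valued random variables $\theta_0,\theta_1,\dots$, and $R_n$ will depend only on $\theta_0,\dots,\theta_{n-1}$.

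Suppose that $R_n$ is defined, and let $(F,\mathcal B)$ be the $n$th test. If $\mathcal B$ is empty, take $\theta_n$ constant and $R_{n+1}=R_n$. Otherwise $F\ne\emptyset$ by Lemma~\ref{lem:tests}(a). An \emph{enlargement} is a map $\psi$ that sends each value $G$ of $R_n$ to a superset $\psi(G)\in\mathcal G$. Define
\[
g_\psi(L)=\min_{f\in F}\Pr\bigl(f\in\upc R_n\text{ and }\psi(R_n)\cap L=\emptyset\bigr).
\]
This depends on finitely many coordinates of $L$, so it is continuous.

Let $\mu$ be a Borel probability measure on $\mathcal B$. Apply Lemma~\ref{lem:lift} to each value of $R_n$. We obtain an enlargement $\psi$ and an exceptional set of measure less than $2^{-n}$, outside which $L$ meets $\psi(G)$ whenever $\cl L$ meets $G$. For a non-exceptional $L\in\mathcal B$, take $f\in F\cap\cl L$. If $f\in\upc G$, then $\cl L$ meets $G$, so $L$ meets $\psi(G)$. Hence $g_\psi(L)=0$, and so $\int g_\psi\,d\mu<2^{-n}$.

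By Lemma~\ref{lem:minimax}, there is a finitely valued random enlargement $\theta_n$ with
\begin{equation}
\label{eq:small}
\mathbb E\bigl[g_{\theta_n}(L)\bigr]<2^{-n}\qquad\text{for all }L\in\mathcal B.
\end{equation}
We take it independent of the earlier variables, and put $R_{n+1}=\theta_n(R_n)$. This completes the construction.

The map $\varphi$ is monotonic. Since $D$ is a basis, it suffices to prove $\varphi(x)\le\sup_n\varphi(c_n)$ for each chain $c$ in $D$ with supremum $x$. Let $\Omega_c$ be the event that no $c_n$ lies in $\upc R$, and put
\[
L=\{d\in D\mid\Pr(\Omega_c\text{ and }d\in\upc R)=0\}.
\]
This is a lower subset of $D$ that contains every $c_n$. Almost surely on $\Omega_c$, we have $R\cap L=\emptyset$. If $L$ is closed, then it contains $D\cap\dc x$. In that case $x\notin\upc R$ almost surely on $\Omega_c$, which is the required inequality.

Suppose that $L$ is not closed. Take a test $(F,\mathcal B)$ with $L\in\mathcal B$ and $F\cap L=\emptyset$. For large $m$, all the events
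\[
\Omega_f=\Omega_c\cap\{f\in\upc R_m\}\qquad(f\in F)
\]
have positive probability. Let $n\ge m$ be a stage at which this test is used. Almost surely on $\Omega_f$, we have $f\in\upc R_n$ and $R_{n+1}\cap L=\emptyset$. Since $\theta_n$ is independent of $R_n$, it follows that $\min_f\Pr(\Omega_f\mid\theta_n)\le g_{\theta_n}(L)$. By (\ref{eq:small}),
\[
\mathbb E\Bigl[\min_{f\in F}\Pr(\Omega_f\mid\theta_n)\Bigr]<2^{-n}
\]
for infinitely many $n$. On the other hand, each $\Omega_f$ can be approximated in measure by events that depend on finitely many $\theta_j$. So $\Pr(\Omega_f\mid\theta_n)$ tends to $\Pr(\Omega_f)$ in $L^1$, and the left-hand side tends to $\min_f\Pr(\Omega_f)>0$. This is a contradiction.
\end{proof}

\section{The main theorem}
\label{sec:main}

We can now state the characterization. Its proof takes the rest of this section. We write $h|n$ for the first $n$ terms of a sequence $h$, and $sk$ for the finite sequence $s$ followed by $k$.

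\begin{theorem}
\label{thm:main}
Let $X$ be a dcpo with an analytic basis $D$, and let $\ast$ be nothing or ``$\le1$''. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The Scott and weak topologies agree on $\Min_\ast X$.
\item $\Open D$ is a $G_\delta$ subset of $2^D$.
\item Whenever ${(U_s)}_{s\in\nat^{<\omega}}$ are open subsets of $X$ such that each $U_s$ is the union of the increasing sequence $U_{s0}\subseteq U_{s1}\subseteq\cdots$, we have
\[
U_\emptyset=\bigcup_{h\in\nat^\nat}\operatorname{int}\Bigl(\bigcap_{n\in\nat}U_{h|n}\Bigr).
\]
\end{enumerate}
If these conditions fail, the two topologies differ on $\Val X$, on $\Val_{\le1}X$ and on $\Val_1X$. If $X$ is sober, the conditions are also equivalent to:
\begin{enumerate}[label=(\roman*),start=4]
\item The Scott and weak topologies agree on $\Val_\ast X$.
\end{enumerate}
\end{theorem}

Every locally compact space satisfies (iii): take a compact neighborhood inside $U_\emptyset$, and choose the terms of $h$ one at a time so that each $U_{h|n}$ contains it. Quasi-continuous domains are locally compact and sober. With Lemma~\ref{lem:classes}, this recovers the agreement result of \cite{GL} in the countably based case.

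We begin with the consequences of (ii).

\begin{lemma}
\label{lem:law}
(ii) implies (iii).
\end{lemma}
\begin{proof}
Write $\Open D=\bigcap_n\mathcal H_n$, with each $\mathcal H_n$ open in $2^D$. Let $x\in U_\emptyset$, put $A_0=U_\emptyset\cap D$, and pick $y\in A_0$ below $x$. Suppose that $h|n$ and an open set $A_n\subseteq D\cap U_{h|n}$ containing $y$ are given. Choose $k_n$, larger than all earlier $k_j$, so that $y\in D_{k_n}$ and every set that agrees with $A_n$ on $D_{k_n}$ lies in $\mathcal H_n$. Choose the next term of $h$ so that $A_n\cap D_{k_n}\subseteq U_{h|n+1}$, and put $A_{n+1}=A_n\cap U_{h|n+1}$.

The set $A=\bigcap_nA_n$ agrees with $A_n$ on $D_{k_n}$ for every $n$. So it is open and contains $y$. Then $\upc A$ is an open neighborhood of $x$ contained in every $U_{h|n}$.
\end{proof}

\begin{lemma}
\label{lem:suff}
(ii) implies (i).
\end{lemma}
\begin{proof}
Let $\mathcal U$ be Scott-open in $\Min_\ast X$. We must find a weak neighborhood of each $\nu\in\mathcal U$ inside $\mathcal U$. By Lemma~\ref{lem:dense}, we may assume that $\nu=\sum_{i=1}^ma_i\delta_{x_i}$ with $a_i>0$ and $x_i\in D$. If $m=0$, then $\mathcal U$ is the whole space, so let $m\ge1$. Choose $t\in(0,1)$ with $t\nu\in\mathcal U$.

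The disjoint union $X'=X\times\{1,\dots,m\}$ has the analytic basis $D'=D\times\{1,\dots,m\}$, and $\Open D'\cong(\Open D)^m$ is $G_\delta$. For $G\subseteq D'$, write $G^i=\{d\mid(d,i)\in G\}$. Let $\mathcal G$ consist of the finite sets $G\subseteq D'$ such that all $G^i$ are non-empty and
\[
t\sum_ia_i\mu_i\in\mathcal U\quad\text{for all probability valuations }\mu_i\text{ carried by }G^i.
\]
It contains $G_0=\{(x_i,i)\mid1\le i\le m\}$.

\emph{The family $\mathcal G$ is inaccessible.} Let $G\in\mathcal G$ and $y\in G^j$. Let $K$ be a non-empty compact set of chains in $D$ with suprema above $y$. Suppose that $G\cup(K_n\times\{j\})\notin\mathcal G$ for every $n$. For a finite measure $\lambda$ on $K$, let $\lambda[p]$ be its image under $c\mapsto c_p$. This is a simple valuation, and it increases with $p$. For each $n$, we have a valuation outside $\mathcal U$ of the form
\[
\beta_n=t\sum_{i\ne j}a_i\mu_i^n+ta_j\bigl(\alpha^n+\lambda^n[n]\bigr).
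\]
Here $\mu_i^n$ is a probability valuation carried by $G^i$, $\alpha^n$ is carried by $G^j$, $\lambda^n$ is a finitely supported measure on $K$, and $\alpha^n(X)+\lambda^n(K)=1$. Along a subsequence, the coefficients of $\mu_i^n$ and $\alpha^n$ converge to those of some $\mu_i$ and $\alpha$, and $\lambda^n$ converges weakly to a measure $\lambda$ on $K$. Put
\[
\rho_p=t\sum_{i\ne j}a_i\mu_i+ta_j\bigl(\alpha+\lambda[p]\bigr).
\]
For fixed $p$, the finitely many coefficients of $\lambda^n[p]$ converge to those of $\lambda[p]$, and $\lambda^n[p]\le\lambda^n[n]$ when $n\ge p$. So for each $r\in(0,1)$ we have $r\rho_p\le\beta_n$ for some $n$, whence $r\rho_p\notin\mathcal U$. The valuations $r\rho_p$ form a directed family, so their supremum is not in $\mathcal U$ either. But every open neighborhood of $y$ meets every chain in $K$. The supremum is therefore above
\[
t\sum_{i\ne j}a_i\mu_i+ta_j\bigl(\alpha+\lambda(K)\delta_y\bigr),
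\]
which is in $\mathcal U$ because $G\in\mathcal G$. This is a contradiction.

\emph{The weak neighborhood.} Apply Proposition~\ref{prop:random} to $X'$, $\mathcal G$ and $G_0$, obtaining $R_n$, $R$ and $\varphi$. Choose $t'\in(t,1)$ and $\eta>0$ with $t'(1-m\eta)>t$. The set $U_i=\{x\mid\varphi(x,i)>1-\eta\}$ is open and contains $x_i$. So
\[
\mathcal W=\bigcap_{\emptyset\ne I\subseteq\{1,\dots,m\}}\Bigl[\bigcup_{i\in I}U_i>t'\sum_{i\in I}a_i\Bigr]
\]
is a weakly open neighborhood of $\nu$ in $\Min_\ast X$.

Let $\mu\in\mathcal W$ be simple. The inequalities that define $\mathcal W$ are Hall's conditions for supplying the demands $t'a_i$ from the atoms of $\mu$ that lie in $U_i$. By the max-flow min-cut theorem, there are simple probability valuations $\mu_i$ carried by $U_i$ with $t'\sum_ia_i\mu_i\le\mu$.

The expected $\mu_i$-mass outside $\upc R^i$ is less than $\eta$. Hence, for some outcome and some $n$, every $\mu_i$ gives mass greater than $1-m\eta$ to $\upc R_n^i$. Move each atom of $\mu_i$ that lies in $\upc R_n^i$ down to a point of $R_n^i$, discard the other atoms, and normalize. This gives a probability valuation $\mu'_i$ carried by $R_n^i$ with $(1-m\eta)\mu'_i\le\mu_i$. Then $\mu\ge t\sum_ia_i\mu'_i$, and the right-hand side is in $\mathcal U$ because $R_n\in\mathcal G$.

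So $\mathcal U$ contains all the simple valuations in $\mathcal W$. By Lemma~\ref{lem:dense} applied to $\mathcal W$, it contains $\mathcal W$.
\end{proof}

For the converse, \emph{assume that (ii) fails}. A \emph{node} is a finite, strictly increasing sequence of positive integers. We identify it with the set of its terms, and put $\max\emptyset=0$. For nodes of equal length, $s\le s'$ means termwise comparison. A \emph{branch} is an infinite, strictly increasing sequence $h=(h_1,h_2,\dots)$ of positive integers.

\begin{lemma}
\label{lem:scheme}
There are a point $y\in D$ and, for each node $s$, a finite set $G_s$ and a set $W_s\in\Open D$ with $G_s\subseteq W_s$, such that:
\begin{enumerate}[label=(\alph*)]
\item $G_\emptyset=\{y\}$, and for $l>\max s$ we have $G_s\subseteq G_{sl}=D_l\cap W_s$ and $W_{sl}\subseteq W_s$;
\item if $s\le s'$, then $G_s\subseteq G_{s'}$ and $W_s\subseteq W_{s'}$;
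\item for no branch $h$ is $\bigcup_n\upc G_{h|n}$ a neighborhood of $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(1) and (F3), there is a Cantor set $\mathcal Z\subseteq2^D$ in which $\mathcal Z\cap\Open D$ is countable and dense. By density, every member of $\mathcal Z$ is an upper subset of $D$. The comeager set $\mathcal Z\diff\Open D$ is the union of the countably many analytic sets
\[
\mathcal N_y=\{A\in\mathcal Z\mid y\in A,\text{ and some chain }c\text{ with }(y,c)\in P_D\text{ misses }A\}.
\]
Fix $y$ such that $\mathcal N_y$ is not meager. By the Baire property, there are a non-empty clopen set $\mathcal Z_\emptyset\subseteq\mathcal Z$ and dense open subsets $\mathcal J_1,\mathcal J_2,\dots$ of $\mathcal Z_\emptyset$ with $\bigcap_n\mathcal J_n\subseteq\mathcal N_y$. Every member of $\mathcal Z_\emptyset$ contains $y$. After discarding finitely many $D_k$ and renumbering, we may assume that $y\in D_0$.

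By induction on the length of $s$, we construct $G_s$ and $W_s$, together with a non-empty clopen set $\mathcal Z_s\subseteq\mathcal Z$ and a set $N_s\in\mathcal Z_s\cap\Open D$ containing $W_s$. Start with $G_\emptyset=\{y\}$ and any $W_\emptyset=N_\emptyset\in\mathcal Z_\emptyset\cap\Open D$.

Suppose that all nodes of length $n$ have been treated. For each node $u=sl$ of length $n+1$, put $G_u=D_l\cap W_s$. This contains $G_s$, since $G_s\subseteq D_{\max s}\cap W_s$. The members of $\mathcal Z_s$ that contain $G_u$ form a clopen set, which is non-empty because it contains $N_s$. Choose a non-empty clopen set $\mathcal Z_u$ inside it and inside $\mathcal J_{n+1}$, and choose $N_u\in\mathcal Z_u\cap\Open D$. When this has been done for all $u$, put
\[
W_u=W_s\cap\bigcap_{v\ge u}N_v.
\]

Property (b) at length $n+1$ follows from (b) at length $n$. For $v\ge u$ we have $G_u\subseteq G_v\subseteq N_v$, so $G_u\subseteq W_u$. To see that $W_u$ is open, let $v=s'l'\ge u$. Then $N_v\supseteq D_{l'}\cap W_{s'}\supseteq D_{l'}\cap W_s$. Only finitely many nodes have their last term below a given bound. So the sets $W_s\cap N_v$, for $v\ge u$, converge to $W_s$ in $2^D$. Together with $W_s$ they form a compact subset of $\Open D$, and Lemma~\ref{lem:basic}(2) applies.

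For (c), let $h$ be a branch. By compactness there is an $A\in\bigcap_n\mathcal Z_{h|n}$. It is an upper subset of $D$, it contains every $G_{h|n}$, and it belongs to $\mathcal N_y$. So some chain with supremum above $y$ misses $\bigcup_n\upc G_{h|n}$. That set is therefore not a neighborhood of $y$.
\end{proof}

\begin{lemma}
\label{lem:nolaw}
If (ii) fails, then (iii) fails.
\end{lemma}
\begin{proof}
By (a) and (b), $\upc W_s$ is the increasing union of the open sets $\upc W_{sl}$, for $l>\max s$. After renumbering the successors of each node, we have a family as in (iii). If (iii) held, there would be a branch $h$ and an open set $U\ni y$ with $U\cap D\subseteq\bigcap_nW_{h|n}$. By (a), each element of this intersection lies in $G_{h|n}$ for large $n$. So $U\subseteq\bigcup_n\upc G_{h|n}$, contrary to (c).
\end{proof}

We now turn the sets of Lemma~\ref{lem:scheme} into a Scott-open set of valuations. Define open subsets of $X$ by
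\[
O_\emptyset=X,\qquad O_{sl}=O_s\diff\dc(D_l\diff\upc G_s).
\]
For $\nu\in\Val_{\le1}X$, put
\[
\Phi_s(\nu)=\inf\{\nu(U\cap O_s)\mid G_s\subseteq U\in\Open X\},\qquad\Phi(\nu)=\sup_s\Phi_s(\nu).
\]

\begin{lemma}
\label{lem:Phi}
The map $\Phi\colon\Val_{\le1}X\to[0,1]$ is Scott-continuous, and $\Phi(\delta_y)=1$.
\end{lemma}
\begin{proof}
Clearly $\Phi$ is monotonic and $\Phi_\emptyset(\delta_y)=1$. Let $\nu$ be the supremum of a directed family ${(\nu_i)}_i$. Fix a node $s$ and $\eta>0$, and put $a=\Phi_s(\nu)$. Choose an open set $U$ with $G_s\subseteq U\subseteq\upc W_s$ such that $V=U\cap O_s$ satisfies $\nu(V)<a+\eta$.

Since $\nu(V)\ge a$, Lemma~\ref{lem:basic}(3) gives an index $i$ and a finite set $F\subseteq V\cap D$ with $\nu_i^*(F)>a-\eta$. Choose $l>\max s$ with $F\subseteq D_l$. Then $F\subseteq G_{sl}$. The open set $Q=X\diff\dc(D_l\diff\upc G_s)$ contains $G_s$, so $\nu(V\cap Q)\ge a$. Increasing $\nu_i$ within the family, we may assume that $\nu_i(V\cap Q)>a-\eta$. For every open $U'\supseteq G_{sl}$, modularity gives
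\begin{align*}
\nu_i(U'\cap O_{sl})&\ge\nu_i(U'\cap V\cap Q)\\
&\ge\nu_i(U'\cap V)+\nu_i(V\cap Q)-\nu_i(V)>a-3\eta.
\end{align*}
Hence $\Phi(\nu_i)\ge\Phi_{sl}(\nu_i)\ge a-3\eta$. As $s$ and $\eta$ are arbitrary, $\sup_i\Phi(\nu_i)\ge\Phi(\nu)$.
\end{proof}

\begin{lemma}
\label{lem:nec}
If (ii) fails, then the Scott and weak topologies differ on every sub-dcpo $\mathbf S$ of $\Val X$ that contains all simple probability valuations.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Phi}, the set of $\nu\in\mathbf S$ such that $\nu(X)>1$, or $\nu(X)\le1$ and $\Phi(\nu)>1/2$, is Scott-open in $\mathbf S$. It contains $\delta_y$. Suppose that it is weakly open. Intersecting the open subsets of $X$ that occur in a basic weak neighborhood of $\delta_y$, we obtain an open set $U\ni y$ such that $\Phi(\nu)>1/2$ for every simple probability valuation $\nu$ carried by $U$.

Let $\Sigma$ be the Cantor space of all sets of positive integers. For $d\in D$, choose $k(d)$ with $d\in D_{k(d)}$, and define the clopen set
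\[
B_d=\{S\in\Sigma\mid d\in\upc G_{S\cap[1,k(d)]}\}.
\]
We claim that if $d\in\upc G_u\cap O_u$, then $u\in B_d$. Let $s=u\cap[1,k(d)]$. If $s=u$, the claim is clear. Otherwise let $l>k(d)$ be the next term of $u$. Then $d\in D_l\cap O_{sl}$, which forces $d\in\upc G_s$.

Let $\nu=\sum_d\lambda_d\delta_d$ be a simple probability valuation carried by $U\cap D$, and choose $u$ with $\Phi_u(\nu)>1/2$. Some open neighborhood of $G_u$ avoids the finitely many atoms of $\nu$ outside $\upc G_u$. Therefore
\[
\frac12<\Phi_u(\nu)\le\sum_{d\in\upc G_u\cap O_u}\lambda_d\le\sum_d\lambda_d\,\chi_{B_d}(u).
\]
So no convex combination of the characteristic functions $\chi_{B_d}$, for $d\in U\cap D$, is less than $1/2$ everywhere. By Lemma~\ref{lem:minimax}, there is a Borel probability measure $\pi$ on $\Sigma$ with $\pi(B_d)\ge1/2$ for all $d\in U\cap D$.

Choose a branch $h$ such that, for each $n\ge1$,
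\[
\pi\{S\mid S\text{ has an }n\text{th element, and it exceeds }h_n\}<2^{-n-1}.
\]
The union of these sets has measure less than $1/2$. So for each $d\in U\cap D$, some $S\in B_d$ lies outside it. The node $s=S\cap[1,k(d)]$, of length $n$ say, satisfies $s\le h|n$. By Lemma~\ref{lem:scheme}(b), $d\in\upc G_s\subseteq\upc G_{h|n}$. Thus $U\subseteq\bigcup_n\upc G_{h|n}$, contrary to Lemma~\ref{lem:scheme}(c).
\end{proof}

Lemmas~\ref{lem:law} and~\ref{lem:nolaw} show that (ii) and (iii) are equivalent. Lemmas~\ref{lem:suff} and~\ref{lem:nec} show that (ii) and (i) are equivalent. Lemma~\ref{lem:nec} also gives the assertion about failure, and hence shows that (iv) implies (ii). When $X$ is sober, (ii) implies (iv) by (i) and Proposition~\ref{prop:sober}. Theorem~\ref{thm:main} is proved. \qed

\section{The cases of probability valuations and of complete lattices}
\label{sec:prob}

As in \cite[Section~6]{GL}, a least element lets us pass to probability valuations.

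\begin{corollary}
\label{cor:V1}
Let $X$ be a sober dcpo with a least element $\bot$ and an analytic basis $D$. The Scott and weak topologies agree on $\Val_1X$ if and only if $\Open D$ is $G_\delta$ in $2^D$.
\end{corollary}
\begin{proof}
Necessity is part of Theorem~\ref{thm:main}. The map $r(\nu)=\nu+(1-\nu(X))\delta_\bot$ from $\Val_{\le1}X$ to $\Val_1X$ changes only the value of $\nu$ at $X$. It is therefore a Scott-continuous retraction. If $\Open D$ is $G_\delta$ and $\mathcal U$ is Scott-open in $\Val_1X$, then $r^{-1}(\mathcal U)$ is weakly open by the theorem. Its trace on $\Val_1X$ is $\mathcal U$.
\end{proof}

Countable complete lattices need not be sober \cite{MXLZ}. The criterion nevertheless applies to all of them.

\begin{corollary}
\label{cor:lattice}
Let $X$ be a complete lattice with an analytic basis $D$. On each of $\Val X$, $\Val_{\le1}X$ and $\Val_1X$, the Scott and weak topologies agree if and only if $\Open D$ is $G_\delta$ in $2^D$.
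\end{corollary}
\begin{proof}
It suffices to show that $X$ is sober when $\Open D$ is $G_\delta$. We first show that every Scott-open subset $W$ of the poset $X\times X$ is open in the product topology. Each point of $W$ is above some $(x_1,x_2)\in W\cap(D\times D)$. Let $\mathcal G$ consist of the finite sets $G\subseteq D\times\{1,2\}$ with $G^1\times G^2\subseteq W$.

This family is inaccessible. Indeed, let $G\in\mathcal G$, and let $K$ be a compact set of chains with suprema above $y\in G^1$. The set $\{x\mid\{x\}\times G^2\subseteq W\}$ is an open neighborhood of $y$, so by compactness it contains some $K_n$. The other coordinate is symmetric.

Apply Proposition~\ref{prop:random} to $X\times\{1,2\}$, starting from $\{(x_1,1),(x_2,2)\}$. Put $U_i=\{x\mid\varphi(x,i)>1/2\}$, an open neighborhood of $x_i$. If $u_1\in U_1$ and $u_2\in U_2$, then for some outcome $u_1\in\upc R^1$ and $u_2\in\upc R^2$. So $U_1\times U_2\subseteq W$.

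It follows that $\vee$ is jointly continuous. Let $C$ be irreducible closed, and let $x,x'\in C$. If $x\vee x'\notin C$, there are open neighborhoods $U$ of $x$ and $U'$ of $x'$ such that $u\vee u'\notin C$ for all $u\in U$ and $u'\in U'$. But $C$ meets $U\cap U'$ at some $z$, and $z\vee z=z$. So $C$ is directed, and it contains its supremum.
\end{proof}

\section{The two topologies on trees}
\label{sec:examples}

The criterion is often easy to check. Suppose that a countable dcpo has only countably many ideals, or more generally a countable family of directed sets that detects Scott-openness, as in \cite{Xu}. For each such directed set $E$, the condition ``$\sup E\notin U$, or $U$ meets $E$'' defines an open subset of $2^X$, and the upper sets form a closed one. So (ii) holds.

The following lattices show how sharp the dividing line is. For $Z\subseteq\nat^\nat$, let
\[
T_Z=\nat^{<\omega}\cup(\nat^\nat\diff Z)\cup\{\top\},
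\]
with the prefix ordering and with $\top$ as largest element. This is a complete lattice. The finite prefixes of an infinite word $f$ have supremum $f$ if $f\notin Z$, and $\top$ if $f\in Z$.

The lattice $T_Z$ is sober. Indeed, if a proper closed set $C$ contains incomparable finite words $s$ and $t$, then it is the union of the smaller closed sets $C\diff\upc s$ and $C\diff\upc t$. So every proper irreducible closed set is totally ordered, and has a largest element.

\begin{theorem}
\label{thm:trees}
Let $Z\subseteq\nat^\nat$ be analytic. On each of $\Val T_Z$, $\Val_{\le1}T_Z$ and $\Val_1T_Z$, the Scott and weak topologies agree if and only if $Z$ is $\sigma$-compact.
\end{theorem}
\begin{proof}
The set $D=\nat^{<\omega}\cup\{\top\}$ is a basis. We have $d\le\sup c$ if and only if $d\le c_n$ for some $n$, or $c$ is an unbounded sequence of prefixes of a word in $Z$. So the basis is analytic. The closed subsets of $D$ are $D$ itself and the prefix-closed sets of finite words that have no infinite path in $Z$. By Corollary~\ref{cor:lattice}, we must decide when they form a $G_\delta$ set.

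For compact $K\subseteq\nat^\nat$, the subsets of $D$ that contain all finite prefixes of some word in $K$ form a closed subset of $2^D$. So the closed subsets of $D$ form a $G_\delta$ set when $Z$ is $\sigma$-compact.

Conversely, the non-empty, totally ordered, prefix-closed sets of finite words form a compact subset of $2^D$. Those that are not closed in $D$ are the sets of finite prefixes of the words in $Z$, and they form a homeomorphic copy of $Z$. If $\Open D$ is $G_\delta$, this copy is $F_\sigma$ in a compact space, so $Z$ is $\sigma$-compact.
\end{proof}

For $Z=\nat^\nat$, we obtain the countable sober complete lattice $\nat^{<\omega}\cup\{\top\}$, on whose probabilistic powerdomain the two topologies differ. Unlike the compact Hausdorff counterexample of \cite{GL}, this space carries its Scott topology.

For $Z=\{n000\cdots\mid n\in\nat\}$, the topologies agree. Yet $T_Z$ is not quasi-continuous. The elements other than the empty word form an open set, and no finite subset $F$ of it makes $\upc F$ a neighborhood of $\top$, since a neighborhood contains words with every possible first letter.

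\paragraph{Sobriety cannot be dropped from (iv).}
Johnstone's non-sober dcpo $\mathcal J$ is countable and has countably many ideals, so it satisfies (ii). Let $\omega$ be the valuation that is $1$ on every non-empty open subset of $\mathcal J$. Call a countable sum of weighted Dirac masses \emph{discrete}. Goubault-Larrecq and Jia show that every bounded continuous valuation on $\mathcal J$ is a discrete valuation plus a multiple of $\omega$, and that bounded directed suprema of discrete valuations are discrete \cite[Theorem~3.4 and Proposition~3.12]{GJ}. The discrete members of $\Val_{\le1}\mathcal J$ are thus those with $\inf_{U\ne\emptyset}\nu(U)=0$, and they form a Scott-closed set. That set is not weakly closed, because the Dirac masses at the maximal points converge weakly to $\omega$.

\paragraph{Analyticity cannot be dropped.}
Fremlin and Miller \cite{FM} showed that some $Z\subseteq\nat^\nat$ has the Menger property and is not $\sigma$-compact. The last paragraph of the proof of Theorem~\ref{thm:trees} shows that $T_Z$ fails (ii).

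It satisfies (iii), however. By Hurewicz's theorem \cite{Hur}, the first player has no winning strategy in the game where he plays open covers of $Z$, the second player selects finitely many members of each, and the second player wins if her selections together cover $Z$. Given ${(U_s)}_s$ and $y\in D\cap U_\emptyset$, let the first player start at $s=\emptyset$. At $s$, he covers $Z$ by the cylinders of the finite words in $U_s$. He then moves to a successor $sk$ such that $U_{sk}$ contains $y$ and all words selected so far. A play that he loses gives a sequence $h$ and a set $R$ of words whose cylinders cover $Z$. Then $\upc(R\cup\{y\})$ is open and lies in every $U_{h|n}$.

\medskip
The question of \cite{GL} remains open for dcpos without an analytic basis, and for the full powerdomain of a non-sober dcpo that satisfies (ii). The last two examples show that Theorem~\ref{thm:main} does not extend unchanged to either case.

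\end{document}
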